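\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sim}{Sim}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\FQuad}{FQuad}
\DeclareMathOperator{\EG}{EG}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
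\newcommand{\cG}{\mathcal G}
\newcommand{\Tw}{\mathrm D}
\newcommand{\SB}{\mathbf S^\lambda_{\mathbf B}}

\begin{document}
\title[Stability conditions of graded skew-gentle algebras]{Stability Conditions of Graded Skew-gentle Algebras: a Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu, Qiu and Wu relate the S-graphs and quadratic differentials on a surface with binary to the hearts and stability conditions of a graded skew-gentle algebra. We give a short proof, which needs neither a classification of pairs of arcs nor a stratification of the moduli space. The proof also shows that the statement needs one correction. The differentials fill the principal component of the stability space only if each binary is allowed to degenerate to a simple pole.
\end{abstract}

\maketitle
\tableofcontents
\setlength\parindent{0pt}
\setlength{\parskip}{5pt}

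\section{Introduction}
The stability conditions on a triangulated category form a complex manifold \cite{Br}. For many categories attached to surfaces, this manifold has components which are moduli spaces of quadratic differentials \cite{BS,HKK,BMQS,CHQ}. Haiden--Katzarkov--Kontsevich \cite{HKK} treated topological Fukaya categories, and with them graded gentle algebras. Lu--Qiu--Wu \cite{LQW} took up the graded skew-gentle algebras. We revisit their two theorems.

\subsection{Geometric models for graded skew-gentle algebras}
Qiu--Zhang--Zhou \cite{QZZ} describe a graded skew-gentle algebra $\Lambda$ by a graded marked surface with binary $\SB$. A binary is a special boundary component, and the square of its Dehn twist is declared trivial. They attach to each admissible arc $\gamma$ an object $X_\gamma$ of $\cD=\cD^b(\Lambda)$, and they compute morphisms by intersections. The first result of \cite{LQW} compares the principal components of two exchange graphs.

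\begin{theorem}[Theorem \ref{thm:EG}]\label{thm:A}
The assignment $\mathbb S\mapsto\langle X_\eta\mid\eta\in\mathbb S\rangle$ is an isomorphism of oriented graphs from the exchange graph $\EG^\circ(\SB)$ of S-graphs to the exchange graph $\EG^\circ(\cD)$ of hearts.
\end{theorem}

\subsection{Quadratic differentials and stability conditions}
Let $\FQuad^\circ(\SB)$ be the principal component of the moduli space of \cite[Definition 5.1]{LQW}. Its differentials have an exponential singularity of index $(1,1)$ at each binary. Put
\[
\Stab^\circ(\cD)=\CC\cdot\bigcup_{\cH\in\EG^\circ(\cD)}U(\cH),
\]
where $U(\cH)$ is the open chamber of the heart $\cH$.

\begin{theorem}[Theorems \ref{thm:main} and \ref{thm:poles}]\label{thm:B}\leavevmode
\begin{enumerate}
\item The isomorphism of Theorem \ref{thm:A} extends to an open holomorphic embedding $\iota\colon\FQuad^\circ(\SB)\to\Stab(\cD)$. It is $\CC$-equivariant and sends periods to central charges.
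\item The image of $\iota$ is $\Stab^\circ(\cD)\setminus\Delta$, where $\Delta$ is a hypersurface along which two identical twins have the same central charge. It is empty if and only if there are no binaries.
\item $\Stab^\circ(\cD)$ is a connected component of $\Stab(\cD)$, and hence a generic-finite component.
\item If binaries may degenerate to simple poles, then $\iota$ extends to a bijection onto $\Stab^\circ(\cD)$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{LQW}, their Theorem 1.2, asserts (1), (3) and that the image of $\iota$ is all of $\Stab^\circ(\cD)$. By (2), \emph{this last assertion is false as printed whenever there is a binary}. In Example \ref{ex} the two spaces are not even homeomorphic. Part (4) is its correct form.

\subsection{The method and earlier work}
In \cite{LQW}, Theorem \ref{thm:A} rests on a list of the relative positions of two arcs. The map $\iota$ is then extended over a stratification, one stratum at a time, by the walls-have-ends method of \cite{BS,BMQS,CHQ}. We replace these steps by three arguments.
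\begin{itemize}
\item A saddle connection of phase in $(0,1)$ gives an object of the heart, because angles are positive. This shows both that flips are tilts and that $\iota$ is well defined.
\item All generic directions on one flat surface are related by flips. This is an induction on the number of strips.
\item A limit of our stability conditions is reached by deforming first $\re Z$ and then $\im Z$. Each deformation stays in one chamber, so no limit of flat surfaces is needed.
\end{itemize}
We quote Bridgeland's deformation theorem, the simple tilting formula, the basic geometry of flat surfaces, and the theorem of \cite{QZZ} that provides $X$. From \cite{LQW} we take only definitions. We do not use the main theorems of \cite{BS,HKK,BMQS,CHQ}.

Several ideas have earlier sources. Saddle connections are used as semistable objects in \cite{HKK}. Definition \ref{def:hat} imitates the replacement of a self-folded triangle by two tagged arcs in \cite{FST}. Real and imaginary deformations are separated in \cite{Ba}. Proposition \ref{prop:rot} is a flat counterpart of the connectedness theorem of \cite{FGLZ}, and its proof parallels reduction away from Asai's purely non-rigid region \cite{As}; see also \cite{HL}. Degenerations to simple poles occur in \cite{BS}, at double poles whose residue vanishes.

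\subsection{Contents}
\begin{itemize}
\item Section \ref{sec:pre} collects facts on hearts and stability conditions.
\item Section \ref{sec:gmsb} recalls surfaces with binary, the intersection formula and flat surfaces.
\item Section \ref{sec:S} proves Theorem \ref{thm:A}.
\item Section \ref{sec:quad} proves Theorem \ref{thm:B}.
\end{itemize}

\section{Preliminaries}\label{sec:pre}
We work over an algebraically closed field $\mathbf k$.

\subsection{Hearts and simple tiltings}
A heart $\cH\subset\cD$ is \emph{finite} if it has finite length and its set $\Sim\cH$ of simples is finite. For such a heart, the highest and lowest cohomology of an object $E$ show that
\begin{equation}\label{eq:member}
E\in\cH\iff\Hom(E,S[\rho])=0=\Hom(S,E[\rho])\ \text{ for all }S\in\Sim\cH,\ \rho<0.
\end{equation}
Let $S$ be a rigid simple, so $\Ext^1(S,S)=0$. By \cite[Proposition 5.4]{KQ}, the forward tilt $\cH^\sharp_S$ is finite. Its simples are $S[1]$ and, for each simple $T\ne S$, the \emph{universal extension}
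\[
0\to S^{e}\to T^\sharp\to T\to0.
\]
Universal means that the connecting map $\Hom(S^e,S)\to\Ext^1(T,S)$ is bijective. Backward tilts are dual. The graph $\EG^\circ(\cD)$ consists of the hearts reached from the canonical heart by such tilts, with forward tilts as arrows.

\subsection{Stability conditions}
Stability conditions $\sigma=(Z,\cP)$ are required to have the support property: $|Z(E)|\ge c\|E\|$ for semistable $E$, where $c>0$ and $\|\cdot\|$ is a norm on $K(\cD)\otimes\RR$. The map $\sigma\mapsto Z$ is a local biholomorphism \cite{Br}.

Let $\HH$ be the open upper half-plane. For a finite heart $\cH$ and $\phi\in\RR$, the \emph{chamber} $U_\phi(\cH)$ consists of those $\sigma$ for which all simples of $\cH$ are semistable with phases in $(\phi,\phi+1)$. It is open, and it maps bijectively onto the convex set where $Z(S)\in e^{i\pi\phi}\HH$ for all simples $S$. It is a rotation of $U(\cH)=U_0(\cH)$.

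We often use the uniqueness of path lifting, in the following form.
\begin{itemize}
\item[(L)] Let $p$ be a local homeomorphism of manifolds which is injective on an open set $U$. A path that starts in $U$, and whose image under $p$ stays in $p(U)$, stays in $U$.
\end{itemize}

\begin{lemma}\label{lem:equal}
Let $\sigma=(Z,\cP)$ and $\sigma'=(Z,\cP')$ have the same central charge, and let $\phi<\psi<\phi+1$. If $\cP'(\psi,\psi+1]\subset\cP(\phi,\phi+2]$, then $\sigma=\sigma'$.
\end{lemma}
\begin{proof}
The heart $\cH'=\cP'(\psi,\psi+1]$ is the tilt of $\cH=\cP(\phi,\phi+1]$ at the torsion pair $\mathcal T=\cH\cap\cH'$, $\mathcal F=\cH\cap\cH'[-1]$. For an object of $\mathcal T$, the last Harder--Narasimhan factor with respect to $\sigma$ is a quotient, so it lies in $\cH'$. Its central charge forces its phase to exceed $\psi$. Dually, the first factor of an object of $\mathcal F$ has phase at most $\psi$. Thus $\cH'\subset\cP(\psi,\psi+1]$. Nested hearts are equal, so $\sigma=\sigma'$.
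\end{proof}

\section{Graded marked surfaces with binary}\label{sec:gmsb}
\subsection{Basic notions}
Let $\mathbf S$ be a compact connected oriented surface with a line field $\lambda$. On each boundary component, open and closed marked points alternate. A proper subset $\mathbf B$ of the boundary components are the \emph{binaries}. A binary $P$ carries one open point and one closed point $y_P$. Near $P$, the line field is homotopic to the horizontal foliation of $dz^2/z$, as it is near an exponential singularity of index $(1,1)$. We write $\Tw_P$ for the Dehn twist along $P$, graded so that it is the identity away from $P$. The group generated by all $\Tw_P^2$ is denoted by $\Tw^2$.

All \emph{arcs} are graded and join closed points. The two endpoints of an embedded arc may coincide. A \emph{full formal system} is a set of embedded arcs with disjoint interiors which cuts $\mathbf S$ into polygons with exactly one open point each.

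An interior crossing of $\alpha$ and $\beta$ gives an \emph{angle} from $\alpha$ to $\beta$ and an angle from $\beta$ to $\alpha$. Two ends at the same closed point give one angle, in one of the two directions. Each angle has an integer \emph{index}, which is additive for adjacent angles. Two ends at an angle of index $1$ can be \emph{smoothed}, and the resulting arc inherits both gradings.

An arc $\gamma$ has a class $[\gamma]$ in $\Gamma=H_1(\mathbf S,\mathbf Y;\ZZ_\tau)$. Here $\mathbf Y$ is the set of closed points and $\ZZ_\tau$ is the orientation system of $\lambda$. Classes add under smoothing. Every full formal system is a basis of $\Gamma$, whose rank we call $n$.

The \emph{binary loop} $\ell_P$ is the arc from $y_P$ to itself which runs parallel to $P$, with any grading. The monodromy of $\ZZ_\tau$ around $P$ is $-1$. Hence $\Tw_P[\ell_P]=-[\ell_P]$, and applying $\Tw_P^2$ to one end of an arc preserves its class. In particular $\Tw^2$ acts trivially on $\Gamma$.

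We need admissibility in the sense of \cite{QZZ} only for embedded arcs. Collapse each binary to a puncture. An embedded arc is \emph{admissible} unless it then cuts out a monogon containing at most one puncture.

\begin{lemma}\label{lem:nonadm}
Let $\gamma$ be an embedded arc which is not admissible, and suppose that the angle between its ends has positive index. Then $\gamma$ is based at some $y_P$, and one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $\gamma=\ell_P$, and the index is $2$.
\item $\gamma$ cuts off a disc containing $P$ and one other binary. The angle lies outside this disc and has index $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
A puncture has the line field of a cone point of angle $\pi$, so a full turn around it has index $1$. By Gauss--Bonnet, the inner corner of a monogon with $p\le1$ punctures has index $p-1\le0$. The angle of $\gamma$ is therefore the outer corner. This is possible only if $\gamma$ is based on a binary which lies on the inner side. The index is then $1-(p-1)=2-p$.
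\end{proof}

\subsection{The intersection formula}
As in \cite{QZZ,LQW}, the algebra $\Lambda$ is given by a full formal system $\mathbb A^*$. Exactly two of its arcs end at each $y_P$. They are \emph{identical twins} $\eta_P$ and $\Tw_P\eta_P$, and their other endpoint is not on a binary. The setting of \cite{LQW} requires a canonical heart, so $\Lambda$ is non-positively graded. Equivalently, all angles of $\mathbb A^*$, except those between twins, have positive index.

The \emph{orbit} of an admissible arc is obtained by letting $\Tw^2$ act on its two ends separately. Let $\Int^\rho(\alpha,\beta)$ be the least number of angles of index $\rho$ from $\alpha'$ to $\beta'$, where $\alpha'$ and $\beta'$ are transverse representatives of the two orbits. For $\alpha=\beta$, the thin angle between parallel copies accounts for the identity morphism.

\begin{theorem}[{\cite[Theorem 4.11]{QZZ}, stated for closed arcs}]\label{thm:QZZ}
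There is an injection $\gamma\mapsto X_\gamma$ from orbits of admissible arcs to isomorphism classes of indecomposable objects of $\cD$. It commutes with shifts, sends $\mathbb A^*$ to the simples of the canonical heart, and satisfies
\[
\dim\Hom(X_\alpha,X_\beta[\rho])=\Int^\rho(\alpha,\beta).
\]
\end{theorem}

To construct $X_\gamma$, one moves the ends of a suitable representative to the adjacent open points, and takes one shifted indecomposable projective for each crossing with $\mathbb A^*$ \cite[\S5]{QZZ}. The signed crossing numbers are the coordinates of $[\gamma]$ in the basis dual to $\mathbb A^*$. So $[\gamma]\mapsto[X_\gamma]$ is an isomorphism $\Gamma\cong K(\cD)$, and we identify the two groups.

\subsection{Basic notions of quadratic differentials}
Let $\cQ$ be the moduli space of quadratic differentials with only exponential singularities, framed by $\mathbf S^\lambda$. Here binaries are treated as ordinary boundary components. The moduli space of \cite{LQW} is
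\[
\FQuad(\SB)=\cQ/\Tw^2.
\]
A point $q\in\cQ$ is a flat surface. Its singular points are the closed points, and they have infinite cone angle. A graded saddle connection $\gamma$ is an embedded arc with a phase $\phi(\gamma)\in\RR$ and a period $Z_q(\gamma)\in\RR_{>0}e^{i\pi\phi(\gamma)}$. We let phases increase in the direction in which angles are swept. An angle of size $\theta>0$ from $\alpha$ to $\beta$ then has
\begin{equation}\label{eq:index}
\text{index}=\theta/\pi+\phi(\alpha)-\phi(\beta).
\end{equation}

A \emph{strip graph} is a full formal system $G$ all of whose angles have positive index. These are the S-graphs of \cite{HKK}. Their edges are arcs, not orbits, and they need not be admissible. The \emph{forward flip} $G^\sharp_\eta$ replaces the edge $\eta$ by $\eta[1]$, and smooths every other edge $\alpha$ with $\eta$ at all angles of index $1$ from $\alpha$ to $\eta$. There is at most one such angle at each end of $\alpha$. The inverse operation is the backward flip, given by the mirror rule.

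We use the following standard facts; see \cite[\S\S2.2--2.5, \S6]{HKK} and, for (F3), also \cite[\S11]{St}.
\begin{enumerate}[label=(F\arabic*)]
\item $\cQ$ is a complex manifold with an action of $\widetilde{\mathrm{GL}}{}^+_2(\RR)\supset\CC$. The period map $q\mapsto Z_q\in\Hom(\Gamma,\CC)$ is a local biholomorphism.
\item The \emph{core} of $q$, which is the convex hull of its singular points, is compact. It contains all saddle connections, and a geodesic that leaves it never returns.
\item In any direction, $q$ decomposes into half-planes, finitely many strips, and domains of finite area bounded by saddle connections of that direction. The last are cylinders or minimal domains. A \emph{strip} is open and of finite width, has singular points on both sides, and meets the core in a bounded set.
\item For a strip graph $G$ and $z\in\HH^G$, one obtains a surface $q_G(z)$ by gluing half-planes and one horizontal strip for each edge $e$. The edge $e$ is the saddle connection across its strip, with period $z_e$ and phase in $(0,1)$. Two strips are adjacent at each angle of index $1$. The sets $U(G)=q_G(\HH^G)$ are open, and they partition the set of surfaces without horizontal saddle connections. If $z_\eta$ alone crosses the positive real axis, the surface passes from $U(G)$ to $U(G^\sharp_\eta)$. Near this wall, the edges of $G^\sharp_\eta$ other than $\eta[1]$ are saddle connections with phases in $(0,1)$.
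\end{enumerate}
A saddle connection never enters an open half-plane. If it meets one leaf of a strip, it meets all of them. Since it stays in the core, we also have:
\begin{enumerate}[label=(F\arabic*),start=5]
\item A saddle connection whose direction is close enough to that of a given strip does not enter that strip.
\end{enumerate}

\section{S-graphs on graded marked surfaces with binary}\label{sec:S}
\subsection{S-graphs and flips}
We recall the definitions of \cite[\S4.2]{LQW}. An \emph{S-graph} on $\SB$ is a set of orbits of admissible arcs which is represented by a full formal system, and for which $\Int^\rho$ vanishes when $\rho\le0$, apart from identities. Its forward flip at $\eta$ is defined as for strip graphs, except that one smooths only the angles counted by $\Int^1(\alpha,\eta)$. The backward flip is the inverse operation, given by the mirror rule. The graph $\EG^\circ(\SB)$ consists of everything reached from $\mathbb A^*$ by flips.

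We shall obtain these S-graphs from strip graphs.

\begin{lemma}\label{lem:stem}
Let $G$ be a strip graph.
\begin{enumerate}
\item No angle from an edge to itself has index $1$. Every edge is admissible or a binary loop.
\item If $\ell_P\in G$, there is exactly one further end at $y_P$. We call its edge $\eta$ the \emph{stem} of $\ell_P$. No edge is the stem of two loops.
\item Both angles between $\ell_P$ and its stem $\eta$ have index $1$. Their smoothings are $\Tw_P\eta$ and $\Tw_P^{-1}\eta$, and the two flips of $G$ at $\ell_P$ are $\Tw_PG$ and $\Tw_P^{-1}G$.
\end{enumerate}
\end{lemma}
\begin{proof}
The angle between the two ends of a loop contains a further end, since otherwise the loop would bound a polygon without an open point. So its index is at least $2$, and Lemma \ref{lem:nonadm} gives (1).

All further ends at $y_P$ lie in the angle of $\ell_P$, which has index $2$. Hence there is exactly one, and it makes two angles of index $1$. A common stem of two loops would form, with these loops, a connected component of $G$. But $G$ is connected and has a vertex off the binaries.

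Smoothing prolongs $\eta$ once around $P$, in one direction or the other. No other edge is affected by the flip or by $\Tw_P$, and the grading of the stem determines that of the loop. This gives (3).
\end{proof}

\begin{definition}\label{def:hat}
For a strip graph $G$, replace each binary loop $\ell_P\in G$ by the twin $\Tw_P\eta$ of its stem $\eta$. We denote the resulting set of orbits by $\widehat G$. Let $W(G)$ be the group generated by $\Tw^2$ and by the twists $\Tw_P$ with $\ell_P\in G$.
\end{definition}

Since $[\Tw_P\eta]=[\eta]+[\ell_P]$, the classes of the members of $\widehat G$ form a basis of $\Gamma$. For $g\in W(G)$ we have $\widehat{gG}=\widehat G$ and $W(gG)=W(G)$. Every member of $\widehat G$ is represented by an edge of some such $gG$.

\begin{lemma}\label{lem:hat}
Let $G$ be a strip graph.
\begin{enumerate}
\item $\widehat G$ is an S-graph, and $X_\alpha$ is rigid for all $\alpha\in\widehat G$.
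\item For $q$ in a dense subset of $U(G)$, all members of $\widehat G$ are represented by saddle connections with phases in $(0,1)$.
\item Suppose that $X(\widehat G)=\Sim\cH$ for a finite heart $\cH$. If $\gamma$ is an admissible saddle connection of some $q\in U(G)$, with phase in $(0,1)$, then $X_\gamma\in\cH$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Replacing a loop by a twin moves a triangle from one polygon to another, so the system stays full formal. Unless two members are a stem and its twin, they are edges of one strip graph $gG$, so all angles between them have positive index. For a stem $\eta$, both angles between $\eta$ and $\Tw_P\eta$ point the same way, and both angles between $\eta$ and $\Tw_P^{-1}\eta$ point the other way. As $\Tw_P^{\pm1}\eta$ lie in one orbit, all intersection numbers between $\eta$ and its twin vanish. Rigidity follows from Lemma \ref{lem:stem}(1).

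(2) The two angles between a loop and its stem add up to $2\pi$. If the two periods are not parallel, one angle is smaller than $\pi$. It spans a Euclidean triangle inside two adjacent strips, and the third side represents the twin.

(3) Saddle connections persist under small deformations, so we may take $q$ as in (2). By \eqref{eq:index}, every angle between $\gamma$ and a member of $\widehat G$, in either direction, has index greater than $-1$. Now apply Theorem \ref{thm:QZZ} and \eqref{eq:member}.
\end{proof}

\begin{proposition}\label{prop:flip}
Suppose that $X(\widehat G)=\Sim\cH$ for a finite heart $\cH$. Let $\eta\in G$ be an edge other than a binary loop, and put $S=X_\eta$ and $G_1=G^\sharp_\eta$. Then $X(\widehat G_1)=\Sim\cH^\sharp_S$, and $\widehat G_1$ is the forward flip of $\widehat G$ at $\eta$. The same holds for backward flips.
\end{proposition}
\begin{proof}
Let $\alpha\in\widehat G\setminus\{\eta\}$ and $T=X_\alpha$. We first find $\beta\in\widehat G_1$ and $e\ge0$ with
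\begin{equation}\label{eq:beta}
X_\beta\in\cH,\qquad[X_\beta]=[T]+e[S].
\end{equation}
If $\eta$ is a stem and $\alpha$ is its twin, the flip turns the loop into $\alpha$. We take $\beta=\alpha$ and $e=0$.

Otherwise we may assume that $\alpha$ is an edge of $G$, after a twist which fixes $\eta$, $\widehat G$ and $\widehat G_1$. Suppose that the flip turns $\alpha$ into a binary loop. Undoing the flip shows that $\eta[1]$ is the stem of this loop and that $\alpha$ is the twin of $\eta[1]$. Again we take $\beta=\alpha$ and $e=0$. In the remaining case, let $\beta$ be the edge of $G_1$ obtained from $\alpha$, and let $e$ be the number of smoothed angles. Then \eqref{eq:beta} follows from (F4) and Lemma \ref{lem:hat}(3).

Both $\beta$ and $\eta[1]$ belong to the S-graph $\widehat G_1$, so
\[
\Hom(X_\beta,S)=0=\Ext^1(X_\beta,S).
\]
By \eqref{eq:beta}, the composition factors of $X_\beta$ are $T$ and $e$ copies of $S$. As $S$ is not a quotient, $X_\beta$ maps onto $T$. The kernel is $S^e$, because $S$ is rigid. The two vanishings show that $\Hom(S^e,S)\to\Ext^1(T,S)$ is bijective. Hence $X_\beta=T^\sharp$. Since $\widehat G_1$ has $n$ members, $X(\widehat G_1)=\Sim\cH^\sharp_S$.

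We also get $e=\dim\Ext^1(T,S)=\Int^1(\alpha,\eta)$. So $\beta$ arises from $\alpha$ by smoothing exactly the angles counted by $\Int^1(\alpha,\eta)$. The backward case is dual.
\end{proof}

\subsection{Isomorphism between exchange graphs}
In $\mathbb A^*$, replace each $\Tw_P\eta_P$ by $\ell_P$, graded so that its angles with $\eta_P$ have index $1$. This gives a strip graph $G_0$ with $\widehat G_0=\mathbb A^*$. Let $\cG$ be the set of strip graphs connected to $G_0$ by flips. By Lemma \ref{lem:stem}(3) it contains $\Tw_P^{\pm1}G_0$, so it is invariant under every $\Tw_P$.

\begin{theorem}\label{thm:EG}
The vertices of $\EG^\circ(\SB)$ are the S-graphs $\widehat G$ with $G\in\cG$. For each of them, $X(\widehat G)$ is the set of simples of a finite heart $\cH_G$. The map $\widehat G\mapsto\cH_G$ is an isomorphism of oriented graphs $\EG^\circ(\SB)\to\EG^\circ(\cD)$.
\end{theorem}
\begin{proof}
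A flip at a binary loop does not change $\widehat G$, and Proposition \ref{prop:flip} covers all other flips. By induction from $G_0$, each $\widehat G$ lies in $\EG^\circ(\SB)$ and gives a heart $\cH_G$ in $\EG^\circ(\cD)$. Every member of $\widehat G$ is an edge of some $gG\in\cG$ with $g\in W(G)$. So Proposition \ref{prop:flip} accounts for all flips of $\widehat G$ and all simple tilts of $\cH_G$, and matches them. Finally, the map is injective because $X$ is.
\end{proof}

We also need to know how far $\widehat G$ determines $G$.

\begin{lemma}\label{lem:fibre}
If $G,G'\in\cG$ and $\widehat G'=\widehat G$, then $G'\in W(G)\,G$.
\end{lemma}
\begin{proof}
First let $G=G_0$. Any representatives of the twins at $P$ make an angle of index $0$ at their other endpoint, so they are not both edges of $G'$. Hence $\ell_P\in G'$, with stem $\Tw_P^{k_P}\eta_P$ for some $k_P$. The remaining members do not end on binaries. So $G'=\prod_P\Tw_P^{k_P}G_0$.

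It now suffices to deduce the claim for $G$ from the claim for a flip $G_1$ of $G$, say $G_1=G^\sharp_\eta$. This is clear if $\eta$ is a binary loop. Otherwise we act on $G'$ by $W(G')$, so that it has an edge $\eta'$ in the orbit of $\eta$. Proposition \ref{prop:flip} and the claim for $G_1$ give $(G')^\sharp_{\eta'}=gG_1$ with $g\in W(G_1)$.

Suppose that $\Tw_P$ has odd exponent in $g$, so that $\ell_P\in G_1$. Then $\eta[1]$ is not its stem, because $gG_1$ has an edge in the orbit of $\eta[1]$. Thus $\eta$ does not end at $y_P$, and $\ell_P\in G$. It follows that $g\in W(G)$ and that $g$ preserves the orbit of $\eta$. So $g\eta[1]=\eta'[1]$, and flipping back gives $G'=gG$.
\end{proof}

\section{Quadratic differentials as stability conditions}\label{sec:quad}
\subsection{Rotations and flips}
Call $\phi\in\RR$ \emph{regular} for $q\in\cQ$ if no saddle connection has phase $\phi$. This excludes only countably many values. By (F4), a regular $\phi$ determines a strip graph $G_\phi(q)$, whose edges have phases in $(\phi,\phi+1)$.

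\begin{proposition}\label{prop:rot}
If $\phi<\psi$ are regular for $q$, then $G_\phi(q)$ and $G_\psi(q)$ are connected by flips.
\end{proposition}
\begin{proof}
Let $(R_k)$ be the assertion under the extra hypothesis that $q$ has at least $k$ strips in every direction in $[\phi,\psi]$. A regular direction has $n$ strips, so $(R_{n+1})$ is vacuous. We want $(R_0)$, so we assume $(R_{k+1})$ and prove $(R_k)$.

\textbf{Step 1: freezing $k$ strips.}
Let $\Sigma_1,\dots,\Sigma_k$ be strips in a direction $\theta\in[\phi,\psi]$. Choose a saddle connection $\beta_j$ across $\Sigma_j$, joining its two sides. For a direction near $\theta$, let $L_j$ be the leaf through the midpoint of $\beta_j$. By (F2) and (F3), it meets the core only inside $\Sigma_j$. By (F5), saddle connections with phase near $\theta$ miss $\Sigma_j$, and hence miss $L_j$.

By compactness we may subdivide $[\phi,\psi]$ at regular values, and assume that all of it is this near to one $\theta$, with $\psi-\phi<1$. Take the $L_j$ in direction $\phi$. They lie in $k$ distinct strips, since $L_j$ meets $\beta_i$ exactly when $i=j$. Thus $G=G_\phi(q)$ has a set $F$ of $k$ edges whose strips meet no saddle connection with phase in $[\phi,\psi]$. Put $I=G\setminus F$.

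\textbf{Step 2: shearing the frozen strips.}
By (F1) we may assume that $\phi=0$ and $\psi=\frac12$. Write $q=q_G(x+iy)$, and regard $x\in\RR^G$ as a linear form on $\Gamma$. By (L), the graph $G_{1/2}$ is constant along any path on which $\re Z$ stays negative on its edges. In particular it does not depend on $y$, and we call it $V(x)$. It is defined whenever $x$ is \emph{generic}, meaning nonzero on $\Gamma\setminus\{0\}$. If all $x_e<0$, then $V(x)=G$.

If an edge $\beta$ of $V(x)$ has phase less than $1$, its class is a non-negative combination of edges of $G$. Otherwise $\beta[-1]$ has phase in $(0,\frac12)$, so its class involves no edge of $F$. Hence decreasing $x_f$ for $f\in F$ does not change $V(x)$. We may therefore assume that $x$ is a generic point of
\[
\Omega=\{x\in\RR^G\mid x_f<-2C\text{ for all }f\in F\},\qquad\text{where }C=C(x)=2\sum_{e\in I}|x_e|.
\]

Suppose that $|I|\le1$. If all $x_e<0$, we are done. Otherwise $I=\{\eta\}$ with $x_\eta>0$, and $x$ is negative on all edges of $G^\sharp_\eta$. Lowering $y_\eta$ through $0$ takes us into $U(G^\sharp_\eta)$ without changing $G_{1/2}$, so $V(x)=G^\sharp_\eta$. From now on $|I|\ge2$.

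\textbf{Step 3: finding one more strip.}
We follow vertical leaves of $q_G(x+iy)$, for any $x\in\Omega$ and any $y$. A \emph{chain} is a maximal sequence of consecutive sides of a polygon of $G$ which meet at angles of index $1$. We draw it as an ascending path in the plane, with the polygon on its right. On that side its strips are stacked, with a half-plane below the first and another above the last. Each edge occurs twice in the chains altogether.

Orient a vertical leaf, and draw it going upwards. When it crosses the boundary of a horizontal strip, let $u$ be its abscissa relative to the singular point on that boundary. Crossing the strip of $e$ changes $u$ to $u-x_e$, and the leaf meets $e$ exactly when the sign changes. Once $u>C$, the leaf follows a chain to its end and escapes through a half-plane, meeting no further edge.

Let $f\in F$. The vertical leaf through the midpoint of $f$ leaves the strip of $f$ with $u=-x_f/2>C$, for both orientations. So it lies in a vertical strip, and $f$ is the only edge it meets. This gives $k$ distinct vertical strips.

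A \emph{run} is a maximal sequence of consecutive edges of $I$ in a chain. Let $a_0,\dots,a_r$ be the abscissae of its vertices. If some $a_j>a_r$, an interval of vertical rays starts on the run and leaves its strips at the top. If some $a_j>a_0$, the same happens at the bottom. In both cases the rays leave with $|u|\le C$. They enter either a half-plane or the strip of an edge of $F$, and in the latter case they leave that strip with $u>C$. So they escape. By (F3) they give a vertical strip, which is a new one because it meets an edge of $I$.

If there is no new strip, every run therefore has $a_0=a_r\ge a_j$ for all $j$. Sum the equalities over all runs, and let $e_0$ be the last edge of one fixed run. We find that $x$ lies in the half-hyperplane
\[
N=\Big\{x\ \Big|\ \sum_{e\in I}x_e=0,\ x_{e_0}\ge0\Big\}.
\]
So there are at least $k+1$ vertical strips whenever $x\in\Omega\setminus N$.

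\textbf{Step 4: going around $N$.}
Let $x',x''$ be generic, with $v=x''-x'\in\RR^G_{>0}$, and suppose that the segment between them lies in $\Omega\setminus N$. The surfaces $q_G(x'+tv+iv)$, $0\le t\le1$, are horizontal shears of one surface. Their vertical foliations form an interval of directions on it. By $(R_{k+1})$, the graphs $V(x')$ and $V(x'')$ are connected by flips.

Two generic points near a given point of $\Omega\setminus N$ have a generic common upper bound which is also near it. Hence their graphs are connected by flips. Since $|I|\ge2$, the open set $\Omega\setminus N$ is connected. It contains generic points with all coordinates negative, where $V=G$. So $V(x)$ is connected to $G$ by flips.
\end{proof}

Let $\cQ^\circ=\CC\cdot\bigcup_{G\in\cG}U(G)$. By the proposition, all strip graphs of a surface in $\cQ^\circ$ belong to $\cG$. So $\cQ^\circ$ and its complement are both open, and $\cQ^\circ$ is connected by (F4). The principal component of the moduli space is $\FQuad^\circ(\SB)=\cQ^\circ/\Tw^2$.

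\subsection{Isomorphisms between moduli spaces}
Put
\[
\Delta=\CC\cdot\bigcup_{G\in\cG}\ \bigcup_{\ell_P\in G}\{\sigma\in U(\cH_G)\mid Z(\ell_P)=0\}.
\]
The equation $Z(\ell_P)=0$ says that the stem and its twin have the same central charge. The graph $G_0$ shows that $\Delta\ne\varnothing$ as soon as there is a binary.

\begin{theorem}\label{thm:main}
There is a unique $\CC$-equivariant map $\iota\colon\FQuad^\circ(\SB)\to\Stab(\cD)$ which sends $q\in U(G)$ to the point of $U(\cH_G)$ with central charge $Z_q$, for all $G\in\cG$. It is a biholomorphism onto $\Stab^\circ(\cD)\setminus\Delta$. The set $\Stab^\circ(\cD)$ is a connected component of $\Stab(\cD)$.
\end{theorem}
\begin{proof}
\textbf{Construction.}
Let $q\in\cQ^\circ$. For a regular $\phi$, let $\cH_\phi$ be the heart of $G_\phi=G_\phi(q)$, and let $\sigma_\phi\in U_\phi(\cH_\phi)$ have central charge $Z_q$. We show that $\sigma_\phi$ does not depend on $\phi$.

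It suffices to compare regular values $\phi<\psi<\phi+1$. By Lemma \ref{lem:hat}(2), there is a nearby surface with the same $G_\phi$ and $G_\psi$ on which the members of $\widehat G_\psi$ are saddle connections. Their phases lie in $(\phi,\phi+1)\cup(\phi+1,\phi+2)$. By Lemma \ref{lem:hat}(3), each simple of $\cH_\psi$ lies in $\cH_\phi$ or in $\cH_\phi[1]$. Lemma \ref{lem:equal} gives $\sigma_\phi=\sigma_\psi$.

Define $\iota(q)=\sigma_\phi$. This map is $\CC$-equivariant and $\Tw^2$-invariant. Since $G_\phi$ is constant near $q$, it is locally the identity in period coordinates. Uniqueness is clear.

Let $\gamma$ be an admissible saddle connection of phase $\theta$. Then $X_\gamma\in\cH_\phi$ for all regular $\phi\in(\theta-1,\theta)$. Therefore
\begin{equation}\label{eq:ss}
X_\gamma\text{ is semistable for }\iota(q).
\end{equation}

\textbf{Injectivity.}
Let $\iota(q)=\iota(q')$. After a rotation, $q\in U(G)$ and $q'\in U(G')$. The hearts agree, so $G'=gG$ with $g\in W(G)$ by Lemma \ref{lem:fibre}. An odd power of $\Tw_P$ reverses the class of $\ell_P$. But the common central charge takes the edges of both graphs into $\HH$. Hence $g\in\Tw^2$, and $q'=gq$ because the periods agree.

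\textbf{The image.}
Let $\sigma\in U(\cH_G)$. Suppose that $Z(\ell_P)\ne0$ for all $\ell_P\in G$. After a small rotation, none of these numbers is real. Then $Z$ takes the edges of $gG$ into $\HH$ for a suitable $g\in W(G)$, so $\sigma$ is in the image.

Conversely, let $\sigma=\iota(q)$. After a small rotation, $q\in U(G')$ with $\widehat G'=\widehat G$. By Lemma \ref{lem:fibre}, each $\ell_P\in G$ is an edge of $G'$ up to shift, so $Z(\ell_P)\ne0$. Thus the image is $\Stab^\circ(\cD)\setminus\Delta$, and $\Delta$ meets each chamber in finitely many hyperplanes. In particular the image is dense in the open set $\Stab^\circ(\cD)$, which is therefore connected.

\textbf{Closedness.}
Let $\sigma=(Z,\cP)$ lie in the closure of $\Stab^\circ(\cD)$. As $\Gamma$ is countable, we may rotate $\sigma$ so that
\begin{equation}\label{eq:gen}
\re Z(v)=0\ \Longrightarrow\ Z(v)=0\qquad(v\in\Gamma).
\end{equation}
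Choose a neighbourhood $O$ of $\sigma$ which maps bijectively onto a set $A+iB$, with $A,B\subset\Hom(\Gamma,\RR)$ open and convex. Take it so small that its slicings are within distance $\frac14$ of $\cP$. It contains a point $\iota(q_1)$ with $q_1\in U(G)$ for some $G\in\cG$. Keep $\im Z_{q_1}$ fixed and move the real part linearly to $\re Z$. This path stays in $U(G)$, and its image stays in $O$ by (L). It ends at a surface $q$ with
\[
\iota(q)\in O,\qquad\re Z_q=\re Z.
\]
We claim that $\iota(q)\in U_{1/2}(\cH_{G'})$ for some $G'\in\cG$. This finishes the proof. Indeed, that chamber is defined by conditions on $\re Z$ alone. So by (L) it contains the segment in $O$ from $\iota(q)$ to $\sigma$.

Let $\beta$ be an admissible saddle connection of $q$. By \eqref{eq:ss}, the Harder--Narasimhan factors of $X_\beta$ with respect to $\sigma$ have phases in an interval of length $\frac12$. The support property of $\sigma$ then gives a constant $c>0$, independent of $\beta$, with
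\begin{equation}\label{eq:supp}
|Z(\beta)|\ge c\,\|[\beta]\|.
\end{equation}

Now let $\gamma$ be a vertical saddle connection of $q$. Then $[\gamma]\ne0$, and $Z(\gamma)=0$ by \eqref{eq:gen}. So $\gamma$ is not admissible, and Lemma \ref{lem:nonadm} applies by \eqref{eq:index}. In case (b), $\gamma$ has angle $\pi$ on its outer side, and so it bounds a cylinder there. The far boundary of this cylinder contains a singular point $y$. We have $y\ne y_P$, since $\gamma$ separates the surface and this angle is the only sector at $y_P$ on the outer side. The saddle connections from $y_P$ to $y$ across the cylinder are not loops, so they are admissible. Their classes include $[\beta]+m[\gamma]$ for one $\beta$ and all $m\in\ZZ$. This contradicts \eqref{eq:supp}.

So all vertical saddle connections are binary loops. They cut $q$ into pieces of infinite area, because some boundary component is not a binary. By (F3), the vertical direction has only strips and half-planes. Every non-vertical saddle connection must then cross one of the finitely many strips. By (F5), there is an $\epsilon>0$ such that no saddle connection has phase in $(\frac12,\frac12+\epsilon]$.

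The edges of $G'=G_{1/2+\epsilon}(q)$ therefore have phases in $(\frac12,\frac32]$, and only binary loops can have phase $\frac32$. A twin has the class of its stem plus a loop. Hence all simples of $\cH_{G'}$ have phases in $(\frac12,\frac32)$, which proves the claim.
\end{proof}

\subsection{Simple poles}
It remains to find the differentials that belong to $\Delta$. For $J\subset\mathbf B$, define $\FQuad_J$ like $\FQuad(\SB)$, but with each binary in $J$ collapsed to a point where the differential has a simple pole. The description by strips in (F4) also holds for such surfaces \cite[\S2.4]{HKK}.

A simple pole $P$ can be opened up as follows. Near $P$ the surface is $\CC/\{\pm1\}$. For small $\delta_P\ne0$, cut along $[0,\delta_P/2]$. The two banks form one straight segment of length $|\delta_P|$. Glue it to a segment in the boundary of a half-plane, and attach an infinite stack of half-planes to each of the two remaining rays. This creates one point of infinite angle and keeps the winding number. So $P$ becomes an exponential singularity of index $(1,1)$ \cite[\S2.5]{HKK}, and the segment becomes $\ell_P$.

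The framing extends uniquely up to powers of $\Tw_P$. Fix a grading of $\ell_P$ once and for all. Since $\Tw_P$ reverses $[\ell_P]$, the condition $Z(\ell_P)=\delta_P$ fixes the framing modulo $\Tw_P^2$. Opening all simple poles of $q\in\FQuad_J$ thus gives a point $q^\delta\in\FQuad(\SB)$. Let $\overline{\FQuad}{}^\circ(\SB)$ consist of those $q\in\FQuad_J$, for all $J$, such that $q^\delta\in\FQuad^\circ(\SB)$ for small $\delta$.

\begin{theorem}\label{thm:poles}
The limit $\bar\iota(q)=\lim_{\delta\to0}\iota(q^\delta)$ exists. It defines a $\CC$-equivariant bijection $\overline{\FQuad}{}^\circ(\SB)\to\Stab^\circ(\cD)$ which extends $\iota$.
\end{theorem}
\begin{proof}
The construction commutes with the action of $\CC$, so let $q$ have no horizontal saddle connection. Each $P\in J$ lies on the folded boundary of one strip, of period $z_P$ say. These strips are distinct, as a strip folded on both sides would be the whole surface.

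If $\pm\im\delta_P>0$, the opening replaces this strip by two strips. One has period $\pm\delta_P$ and belongs to $\ell_P$. The other has period $z_P\mp\delta_P/2$ and belongs to its stem. All other strips are unchanged. So $q^\delta\in U(G)$ for a graph $G$ which, up to $W(G)$, does not depend on $\delta$. Hence $\iota(q^\delta)\in U(\cH_G)$, and the twins at $P$ have central charges
\begin{equation}\label{eq:twins}
z_P-\delta_P/2\qquad\text{and}\qquad z_P+\delta_P/2.
\end{equation}
A small rotation gives the same result for real $\delta_P$. So the limit exists in $U(\cH_G)$. Its central charge vanishes on $\ell_P\in G$ exactly when $P\in J$.

Conversely, let $\sigma\in U(\cH_G)$, and let $J$ be the set of $P$ with $\ell_P\in G$ and $Z(\ell_P)=0$. After a small rotation and the action of $W(G)$, all other edges of $G$ have central charge in $\HH$. Delete the loops indexed by $J$, and glue the strips of the other edges as in (F4), folding the boundary line at $y_P$ for $P\in J$. By the previous paragraph, the resulting surface maps to $\sigma$.

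Finally, let $\bar\iota(q)=\bar\iota(q')$. Rotate so that neither surface has a horizontal saddle connection. By Lemma \ref{lem:fibre}, their graphs satisfy $G'=gG$ with $g\in W(G)$, and the central charge determines $J$. As in the proof of Theorem \ref{thm:main}, the twist $\Tw_P$ has even exponent in $g$ for $P\notin J$. The twists with $P\in J$ become trivial after collapsing. Hence $q=q'$.
\end{proof}

By \eqref{eq:twins}, the strip periods of $q$ and the parameters $\delta_P$ are holomorphic coordinates near $\bar\iota(q)$. With these charts on $\overline{\FQuad}{}^\circ(\SB)$, the map $\bar\iota$ is a biholomorphism.

\begin{example}\label{ex}
Let $\Lambda=\mathbf k\times\mathbf k$, the skew-gentle algebra with one special vertex and no arrows. The surface is an annulus with one closed point on each boundary component, and one component is a binary. The logarithms of the central charges of the two simples identify $\Stab(\cD)$ with $\CC^2$, and $\Delta$ is the diagonal. So $\FQuad^\circ(\SB)\cong\CC\times\CC^*$, which is not homeomorphic to $\Stab(\cD)$.

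This can also be seen directly. The differentials are
\[
\exp\Big(z+b+\frac az\Big)\frac{dz^2}{z},\qquad a\ne0.
\]
A framing modulo $\Tw^2$ amounts to the number $b\in\CC$ and a square root of $a$. The missing locus is $a=0$, where the binary has become a simple pole.
\end{example}

\end{document}
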